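\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\providecommand{\area}{\mathop{\rm area}\nolimits}
\providecommand{\conv}{\mathop{\rm conv}\nolimits}
\providecommand{\Var}{\mathop{\rm Var}\nolimits}
\providecommand{\Real}{\mathop{\rm Re}\nolimits}
\providecommand{\R}{{\mathbb{R}}}
\providecommand{\Z}{{\mathbb{Z}}}
\providecommand{\T}{{\mathbb{T}}}
\providecommand{\eps}{\varepsilon}

\numberwithin{equation}{section}

\begin{document}

\title[]{The fluctuations of the randomized integer convex hull}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We find the variance of the area missed by the randomized integer
convex hull of a smooth planar convex body, and prove for analytic
bodies that this area is not asymptotically normal. We also estimate
the variance of the number of vertices.
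\end{abstract}

\maketitle

\section{Introduction}

The convex hull of the lattice points in a large ball has, in order
of magnitude, as many faces as the convex hull of the same number of
random points (\cite{BB}, \cite{BL}, see also \cite{BD}).
B\'ar\'any and Matou\v sek \cite{BM} made this a comparison between
two random objects by rotating and translating the lattice at
random. The resulting polytope is the \emph{randomized integer
convex hull}. For a smooth planar body dilated by $\lambda$, its
expected number of vertices and the expected area that it misses
have order $\lambda^{2/3}$, just as for $\lambda^2$ independent
points.

For independent points the fluctuations are well understood. Both
quantities have variance of order $\lambda^{2/3}$ and both are
asymptotically normal (\cite{Gro}, \cite{Hsi}, \cite{Rei},
\cite{CY}). For the randomized integer convex hull of a smooth body,
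the results known to us concern expectations (\cite{BM}, \cite{NR}).
The problem of the variance is mentioned in the recent work
\cite{Sch} on the number of lattice points. In this paper we study
the fluctuations in the plane, and find that for the area the
analogy with random polygons breaks down.

Let $K\subset\R^2$ be a convex body with $C^\infty$ boundary of
positive curvature. We denote by $h$ its support function, by
$\rho(x)$ the radius of curvature at the point with outer normal
$x\neq0$, and by $\Omega=\int_{S^1}\rho^{2/3}$ the affine perimeter.
For $t\in\T^2=\R^2/\Z^2$ we consider the polygon
\begin{equation*}
P_t=\conv\big(\lambda K\cap(t+\Z^2)\big),
\end{equation*}
its number of vertices $f_\lambda(t)$, and the \emph{missed area}
$A_\lambda(t)=\area(\lambda K\setminus P_t)$. In the \emph{model of
B\'ar\'any and Matou\v sek}, $t$ is uniform and $K$ is replaced by
its rotation $K_\omega$ through an independent uniform angle
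$\omega$.

The letter $\xi$ will always denote a primitive vector of $\Z^2$.
With $\zeta(\cdot,s)$ the Hurwitz zeta function, let $\psi$ be the
$1$-periodic function of mean zero given by
\begin{equation*}
\psi(s)=\frac{\sqrt s}{2}-\frac13-\zeta\Big(-\frac12,s\Big),
\qquad 0<s\leq1.
\end{equation*}
We put $a(x)=\sqrt{8\rho(x)}\,|x|^{-3/2}$ and define
\begin{equation}\label{1.1}
F_\lambda(t)=\sum_\xi a(\xi)\,\psi\big(\lambda h(\xi)-\xi\cdot t\big)
\end{equation}
and
\begin{equation}\label{1.2}
Z(K)=\frac13\lim_{R\rightarrow\infty}\Bigg(\sum_{|\xi|\leq R}a(\xi)
-\frac6{\pi^2}\int\limits_{|x|\leq R}a(x)\,dx\Bigg).
\end{equation}
Terms of \eqref{1.1} with non-parallel $\xi$ are orthogonal, so the
series converges in $L^2(\T^2)$, uniformly in $\lambda$.

Our main result is an expansion of the missed area to second order.

\begin{theorem}\label{T1}
There is an absolute constant $\gamma>0$ such that, as
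$\lambda\rightarrow\infty$,
\begin{equation}\label{1.3}
\big\|A_\lambda-\gamma\Omega\lambda^{2/3}
-\lambda^{1/2}\big(Z(K)+F_\lambda\big)\big\|_{L^2(\T^2)}
=o(\lambda^{1/2}),
\end{equation}
uniformly over all rotations of $K$.
\end{theorem}

This determines the variance and answers the question of asymptotic
normality.

\begin{theorem}\label{T2}
{\rm (i)} In the model of B\'ar\'any and Matou\v sek one has
$\Var A_\lambda\asymp\lambda$. If the width of $K$, as a function of
the direction, has nonzero derivative almost everywhere, then
\begin{equation}\label{1.4}
\lim_{\lambda\rightarrow\infty}\frac{\Var A_\lambda}{\lambda}
=\Var Z(K_\omega)+\frac{4\,{\rm length}(\partial K)}{\pi}\,
\|\psi\|_2^2\sum_\xi\frac1{|\xi|^3}.
\end{equation}
If $K$ is a disc, the limit does not exist.

{\rm (ii)} In the same model, suppose that $\partial K$ is real
analytic. Then the standardized missed area does not tend to the
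normal law along any set of $\lambda$ of positive upper density. If
moreover only finitely many Fourier coefficients of $h|_{S^1}$
vanish, then
$\lambda^{-1/2}(A_\lambda-\gamma\Omega\lambda^{2/3})$ converges in
law to
\begin{equation*}
Z(K_\omega)+\sum_\xi a_\omega(\xi)\psi(X_\xi),
\end{equation*}
where $a_\omega$ is the function $a$ of $K_\omega$, and the $X_\xi$
are uniform on $[0,1]$ and independent of each other and of $\omega$.

{\rm (iii)} For every $K$, with $t$ alone random, the standardized
missed area converges along some sequence
$\lambda_j\rightarrow\infty$ to a law whose absolute moments of
order $p>4$ are infinite.
\end{theorem}

For the number of vertices, the exponent of random polygons survives.

\begin{theorem}\label{T3}
With $t$ alone random, and uniformly over all rotations of $K$, one
has for large $\lambda$
\begin{equation*}
\lambda^{2/3}\ll\Var f_\lambda\ll\lambda^{2/3}\log\lambda .
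\end{equation*}
\end{theorem}

\begin{remark}
(i) Series of the type \eqref{1.1} are familiar from the problem of
counting lattice points (\cite{Ken}, \cite{HB}, \cite{BCDL}). The
main task here is to show that the $\lambda^{2/3}$ short edges of
$P_t$, which carry almost all of the missed area, contribute little
to its variance.

(ii) In the model of B\'ar\'any and Matou\v sek, Theorem \ref{T3}
gives both bounds for the disc and the lower bound for every $K$. We
do not prove the upper bound in that model for other bodies, and we
do not decide whether $f_\lambda$ is asymptotically normal.
\end{remark}

\section{An expression of the hull as a sum over directions}

We put $C=\lambda K$, $Q=\lambda^{1/3}$, $e(x)=\exp(2\pi ix)$, and
$\widehat E(\eta)=\int_Ee(-\eta\cdot x)\,dx$ for $E\subset\R^2$.
Throughout, $\lambda$ is large. Implied constants may depend on $K$
and on $\eps$, but are uniform over rotations of $K$. We use the
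standard fact that a convex set of area $S$, symmetric about the
origin, contains $O(S+1)$ primitive vectors.

As in \cite{BB} and \cite{BD}, we sort the edges by their direction.
Given $\xi=(p,q)$, let $v=\xi^\perp=(-q,p)$ and choose $w\in\Z^2$
with $\xi\cdot w=1$. The sets
\begin{equation*}
\begin{split}
E_\xi&=\{x\in C: x+v\in C,\ x+w+jv\notin C\ \mbox{for all}\ j\in\Z\},\\
E'_\xi&=\{x\in E_\xi: x-v\notin C\}
\end{split}
\end{equation*}
do not depend on the choice of $w$. Let $Y_\xi(t)$ and $Y'_\xi(t)$
be the numbers of points of $t+\Z^2$ in these sets. Their Fourier
coefficients are $\widehat{E_\xi}(\eta)$ and
$\widehat{E'_\xi}(\eta)$, $\eta\in\Z^2$. Let $B(t)$ be the number of
points of $t+\Z^2$ on $\partial P_t$.

\begin{lemma}\label{L1}
A point $x\in t+\Z^2$ belongs to $E_\xi$ if and only if $[x,x+v]$
lies on an edge of $P_t$ with outer normal $\xi$. Consequently
\begin{equation}\label{2.1}
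B=\sum_\xi Y_\xi,\qquad f_\lambda=\sum_\xi Y'_\xi .
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $x,x+v\in C$ and that some $z\in C\cap(t+\Z^2)$ has
$\xi\cdot z>\xi\cdot x$. The triangle with vertices $x,x+v,z$ has a
unimodular triangulation. The member containing $[x,x+v]$ has its
third vertex in $x+w+\Z v$, so $x\notin E_\xi$. The other
implication is clear. For \eqref{2.1}, note that $B$ is the number
of primitive segments in $\partial P_t$, and that the condition
$x-v\notin C$ selects the first segment of each edge.
\end{proof}

Let $x_\xi\in\partial C$ have outer normal $\xi$. We use the
area-preserving coordinates
\begin{equation*}
s=\lambda h(\xi)-\xi\cdot x,\qquad y=\frac{v\cdot(x-x_\xi)}{|v|^2}.
\end{equation*}
Translation by $v$ is $(s,y)\mapsto(s,y+1)$, and translation by $w$
is $(s,y)\mapsto(s-1,y+\tau_\xi)$, where $\tau_\xi=v\cdot w/|v|^2$.
We also set
\begin{equation*}
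U=U(\xi)=\lambda a(\xi)^2\asymp\frac{\lambda}{|\xi|^3},\qquad
\theta_\xi=\max\bigg\{\frac{|\xi|}{\lambda},
\frac1{\sqrt{\lambda|\xi|}}\bigg\}\geq Q^{-2}.
\end{equation*}
For $0<s\ll|\xi|$ the chord of $C$ at depth $s$ is an interval
$-y_-(s)\leq y\leq y_+(s)$. Parametrizing $\partial C$ by its normal
angle, we see that the normals at the endpoints make angles
$\asymp\beta=\sqrt{s/(\lambda|\xi|)}$ with $\xi$, and that
\begin{equation}\label{2.2}
y_\pm(s)=\tfrac12\sqrt{Us}\,\big(1+O(\beta)\big),\qquad
y'_\pm(s)\asymp\sqrt{U/s}.
\end{equation}

We call $\xi$ \emph{active} if $E_\xi\neq\emptyset$. The unit disc
touching $\partial C$ from inside at $x_\xi$ lies in $C$ and meets
every translate of $\Z^2$. By Lemma \ref{L1}, $s\leq2|\xi|$ on
$E_\xi$, and so \eqref{2.2} gives $|\xi|\ll\sqrt\lambda$ for active
$\xi$. For $|\xi|\ll\sqrt\lambda$, let $s_0\asymp1/U$ be the least
depth at which $y_++y_-=1$. If $x\in E_\xi$ has depth $s$, then the
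chord at depth $s$ has $y$-length at least $1$, while the chord at
depth $s-1$ is empty or has $y$-length less than $1$. Hence
\begin{equation}\label{2.3}
s_0\leq s<s_0+1\qquad\mbox{on}\ E_\xi .
\end{equation}

\begin{lemma}\label{L2}
There is a constant $\kappa$ such that the following hold for active
$\xi$ and $E\in\{E_\xi,E'_\xi\}$.

{\rm (i)} The boundary of $E$ consists of $O(1+\sqrt U)$ arcs
$\Gamma$ of integer translates of $\partial C$. If $\beta_\Gamma$ is
the largest angle between $\xi$ and the outer normal of that
translate along $\Gamma$, then
$\sum_\Gamma\beta_\Gamma\leq\kappa\theta_\xi/2$.

{\rm (ii)} If $|\xi|\geq Q$, then $\area E\ll U$, and $w$ can be
chosen with $|w|\ll\lambda/|\xi|^2$.

{\rm (iii)} If $|\eta\cdot v|>\kappa\theta_\xi|\eta||v|$, then
\begin{equation}\label{2.4}
\widehat E(\eta)\ll\frac{\theta_\xi|\xi|^2}{(\eta\cdot v)^2}.
\end{equation}
\end{lemma}

\begin{proof}
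(i) In the strip \eqref{2.3}, the sets $C-w-jv$ are disjoint, and
they are contained in translates of the cap $C\cap\{s<s_0\}$. Each
of these caps has $y$-extent $O(1)$, and the normals on its curved
side are within $O(|\xi|/\lambda)$ of $\xi$. Only $O(1+\sqrt U)$ of
them meet $C$ in the strip. The rest of $\partial E$ lies on
$\partial C$ and $\partial C\pm v$, with normals within
$O(\theta_\xi)$ of $\xi$. Two translates of $\partial C$ meet at
most twice, which settles the case $U\ll1$.

For large $U$ the caps lie in the band $1\leq s<1+s_0$. There each
branch of $\partial C$ has $y$-extent $O(s_0\sqrt U)=O(1)$, so
$\partial C$ and $\partial C\pm v$ meet $O(1)$ caps and supply
$O(1)$ arcs. It remains to observe that
$\sqrt U|\xi|/\lambda\ll\theta_\xi$.

(ii) By \eqref{2.2} and \eqref{2.3}, the sections of $E$ have
$y$-length $O(U)$, whence the bound on the area. One can always take
$|w|\ll|\xi|$, so for the second claim we may assume $s_0\geq2$. Let
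$x\in E_\xi$ have coordinates $(s,y)$. Then $y=-y_-(s)+O(U)$ and
$y_-(s-1)=y_-(s)+O(U)$. The chord at depth $s-1$ has $y$-length
$1-O(U)$ and misses $y+\tau_\xi+\Z$. Thus $\tau_\xi+j=O(U)$ for some
$j\in\Z$, and $|w+jv|\ll U|\xi|+|\xi|^{-1}\ll\lambda/|\xi|^2$.

(iii) Let $n$ be the unit normal. The divergence theorem, applied to
the field $e(-\eta\cdot x)v$, gives
\begin{equation*}
\widehat E(\eta)=\frac1{2\pi i\,\eta\cdot v}\sum_\Gamma\pm
\int\limits_\Gamma\frac{v\cdot n}{\eta\cdot n^\perp}\,
e(-\eta\cdot x)\,d(\eta\cdot x).
\end{equation*}
On $\Gamma$ we have $|v\cdot n|\leq|v|\beta_\Gamma$ and
$|\eta\cdot n^\perp|\geq|\eta\cdot v|/(2|v|)$, and the quotient is
monotone in the normal angle. By partial integration each integral
is $O(\beta_\Gamma|v|^2/|\eta\cdot v|)$, and \eqref{2.4} follows
from (i).
\end{proof}

We say that $\xi$ is \emph{far} from $\eta\neq0$ if the hypothesis
of (iii) holds, and \emph{near} $\eta$ otherwise. From now on $w$ is
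chosen as in (ii). Let $V\geq Q$. A given $w$ serves $O(V/|w|)$
vectors with $|\xi|\asymp V$, so
\begin{equation}\label{2.5}
\#\{\xi\ \mbox{active}:|\xi|\asymp V\}\ll\lambda/V .
\end{equation}
In particular there are $O(Q^2)$ active vectors.

Let $\overline Y_\xi(t)=\int_0^1Y_\xi(t+yv)\,dy$. This average
retains exactly the frequencies $\eta\in\Z\xi$. We define
$\overline Y{}'_\xi$ in the same way. Let $s_\xi=s_\xi(t)$ be the
fractional part of $\lambda h(\xi)-\xi\cdot t$.

The strip \eqref{2.3} contains exactly one line of $t+\Z^2$ parallel
to $v$. If $s_\xi\geq s_0$, this line meets $E_\xi$ in an interval
of $y$-length $\sqrt{Us_\xi}+O(1)$. The remaining $t$ have measure
$O(1/U)$. Moreover, we always have $Y_\xi\ll1+\sqrt U$ and
$Y'_\xi\leq1$. Together with Lemma \ref{L2}(ii), this gives
\begin{equation}\label{2.6}
\begin{aligned}
\|Y_\xi-\overline Y_\xi\|_2+\|\overline Y_\xi-\sqrt{Us_\xi}\|_2
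+\|Y'_\xi\|_2&\ll1&&\mbox{if}\ |\xi|<Q,\\
\|Y_\xi\|_2^2+\|Y'_\xi\|_2^2&\ll U&&\mbox{if}\ |\xi|\geq Q.
\end{aligned}
\end{equation}

Finally, we record the formula of stationary phase. Let $\Gamma$ be
an arc of $\partial C$ whose normals at the endpoints make angles at
least $\delta\in(0,1]$ with $\pm\eta$. Then
\begin{equation}\label{2.7}
\begin{split}
\frac{-1}{2\pi i|\eta|^2}&\int\limits_\Gamma
e(-\eta\cdot x)\,\eta\cdot n\,|dx|
=\frac{\sqrt\lambda}{2\pi|\eta|^{3/2}}
\Big(J_+\sqrt{\rho(\eta)}\,e\big(\tfrac38-\lambda h(\eta)\big)\\
&+J_-\sqrt{\rho(-\eta)}\,e\big(\lambda h(-\eta)-\tfrac38\big)\Big)
+O\bigg(\frac1{\delta|\eta|^2}\bigg),
\end{split}
\end{equation}
where $J_\pm$ is $1$ if $\pm\eta$ is an outer normal along $\Gamma$,
and $0$ otherwise. For $\Gamma=\partial C$ the left side is
$\widehat C(\eta)$, and one takes $J_\pm=\delta=1$.

\section{Proof of Theorem \ref{T1}.}

Let $N(t)$ be the number of points of $t+\Z^2$ in $C$. Pick's
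formula gives
\begin{equation}\label{3.1}
A_\lambda=\area C-N+\tfrac12B+1.
\end{equation}
We first treat the deviation of $B$ from its mean, and then the mean
itself.

\begin{lemma}\label{L3}
We have $\big\|\sum_\xi(Y_\xi-\overline Y_\xi)\big\|_2\ll
Q\sqrt{\log\lambda}$, and likewise for $Y'_\xi$.
\end{lemma}

\begin{proof}
The two cases are identical. For $V\in2^\Z Q$ consider the block of
active $\xi$ with $V\leq|\xi|<2V$, and put $u=\lambda/V^3$. It
suffices to prove that
\begin{equation}\label{3.2}
\sum_{\eta\in\Z^2}\bigg|\sum_{\xi:\,\eta\cdot v\neq0}
\widehat{E_\xi}(\eta)\bigg|^2\ll\min\{V^2,\lambda/V\}\log\lambda,
\end{equation}
with $\xi$ in the block, since the square roots of these bounds add
up to $O(Q\sqrt{\log\lambda})$.

A given $\eta$ is near $O(V^2\theta_\xi+1)$ vectors of the block.
This is $O(1)$ if $V<Q$ and $O(1/u)$ if $V\geq Q$. By Cauchy's
inequality, \eqref{2.5} and \eqref{2.6}, the near terms contribute
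$O(\min\{V^2,\lambda/V\})$.

For the far terms, let $n_T(\eta)$ be the number of $\xi$ in the
block that are far from $\eta$ and have $|\eta\cdot v|\leq T$.

Suppose that $V<Q$, and let $T=1,2,4,\dots$. By \eqref{2.4}, a term
with $T/2<|\eta\cdot v|\leq T$ is $O(u^{-1/2}T^{-2})$. We have
$n_T(\eta)\ll TV/|\eta|+1$, and $n_T(\eta)=0$ unless
$|\eta|\ll TV\sqrt u$. So the terms in this range contribute
\begin{equation*}
\ll\frac{T^2V^2\log(T\lambda)+T^2V^2u}{uT^4}
\ll\frac{V^2\log(T\lambda)}{T^2}.
\end{equation*}
Minkowski's inequality in $T$ gives \eqref{3.2}.

Suppose now that $V\geq Q$. Put $W=uV=\lambda/V^2$ and $T=r/u$,
where $r=1,2,4,\dots$. We use the range $0<|\eta\cdot v|\leq T$ for
$r=1$, and $T/2<|\eta\cdot v|\leq T$ for $r>1$. By Lemma \ref{L2},
each term is $O(1/(uT^2))$. If $\xi$ is counted by $n_T(\eta)$, then
$|\eta|\ll TW$. The vector $(\eta\cdot v)w-(\eta\cdot w)v$ has
length $|\eta|$, and $|w|\ll W$, so
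\begin{equation*}
|\eta\cdot w|\ll TW/V=r.
\end{equation*}
Write $n_T=n'+n''$, according as $\eta\cdot w\neq0$ or
$\eta\cdot w=0$.

The vectors $v$ belonging to one $w$ lie in a progression with
difference $w$. Thus each $w$ contributes $O(T/|\eta\cdot w|)$ to
$n'(\eta)$. There are $O(yW/|\eta|+1)$ choices of $w$ with
$|\eta\cdot w|\leq y$, and summation over dyadic $y\ll r$ yields
\begin{equation*}
n'(\eta)\ll T\big(1+W/|\eta|\big)\log2r.
\end{equation*}
On the other hand, each of the $O(VW)$ vectors $\xi$ is counted for
$O(Tr)$ values of $\eta$. Hence $\sum_\eta n'(\eta)\ll VWTr$.
Separating $|\eta|\leq W$ from $|\eta|>W$, we obtain
\begin{equation*}
\sum_\eta n'(\eta)^2\ll T^2VW\,r(\log2r)^2\log\lambda .
\end{equation*}
If $n''(\eta)\neq0$, then $\eta=mw^\perp$ with
$0<|m|=|\eta\cdot v|\leq T$, and $n''(\eta)\ll V/|w|$. Therefore
\begin{equation*}
\sum_\eta n''(\eta)^2\ll TV^2\log\lambda\leq T^2VW\log\lambda .
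\end{equation*}
The range belonging to $r$ thus contributes
$O\big(VWr^{-1}(\log2r)^2\log\lambda\big)$. Since $VW=\lambda/V$,
Minkowski's inequality in $r$ gives \eqref{3.2}.
\end{proof}

After centering, functions of $\xi\cdot t$ and of $\xi'\cdot t$ are
orthogonal unless $\xi'=\pm\xi$. By \eqref{2.6}, and since
$\sum_{|\xi|\geq Q}U(\xi)\ll Q^2$, we may therefore replace every
centered $\overline Y_\xi$ by $\sqrt U(\sqrt{s_\xi}-\frac23)$ with a
total error $O(Q)$ in $L^2$. Next, Hurwitz's formula
\begin{equation}\label{3.3}
\zeta\Big(-\frac12,s\Big)=\Gamma\Big(\frac32\Big)
\sum_{m\neq0}\frac{e(ms)}{(2\pi im)^{3/2}},\qquad 0<s\leq1,
\end{equation}
and \eqref{2.7} show that
$N-\area C-\sqrt\lambda\sum_\xi a(\xi)\zeta(-\frac12,s_\xi)$ has
mean zero and Fourier coefficients $O(|\eta|^{-2})$. From
\eqref{3.1} and Lemma \ref{L3} we conclude that
\begin{equation}\label{3.4}
\Big\|A_\lambda-\int_{\T^2}A_\lambda-\sqrt\lambda\,F_\lambda\Big\|_2
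\ll\lambda^{1/3}\sqrt{\log\lambda}.
\end{equation}

It remains to evaluate
$\int_{\T^2}A_\lambda=1+\frac12\sum_\xi\area E_\xi$. We insert a
smooth radial partition of unity $1=\sum_{V\in2^\Z}\chi(x/V)$, with
$\chi\geq0$ supported in $\frac12\leq|x|\leq2$, and again put
$u=\lambda/V^3$. By Lemma \ref{L2}(ii) and \eqref{2.5}, the blocks
with $V>\lambda^{2/5}$ contribute
$O(\sum\lambda^2V^{-4})=O(\lambda^{2/5})$.

In the other blocks we replace $y_\pm(s)$ by $\frac12\sqrt{Us}$. The
section of $E_\xi$ at depth $s$ consists of those
$y\in[-y_-(s),y_+(s)-1]$ for which
\begin{equation*}
y+\tau_\xi\notin[-y_-(s-1),y_+(s-1)]+\Z .
\end{equation*}
By \eqref{2.2}, the replacement changes its measure by
$O(\theta_\xi(1+\sqrt U))$, and only for $s$ in
$[s_0,s_0+1]\cup[1/U,1/U+1]$. The total error is $O(\lambda^{1/5})$.
For $s=1/U+\sigma$, $0\leq\sigma\leq1$, the two intervals now have
centers $-\frac12$ and $0$ and lengths
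\begin{equation*}
\ell=\sqrt{1+U\sigma}-1,\qquad c=\sqrt{(1-U+U\sigma)_+}\,.
\end{equation*}
Expanding the periodic condition in a Fourier series, we find that
$\area E_\xi$ has been replaced by
$\sum_{k\in\Z}\Phi_k(U)e(k\tau_\xi)$, where
\begin{equation*}
\Phi_0(U)=\int\limits_0^1\ell(1-c)\,d\sigma
\end{equation*}
and, for $k\neq0$ and $c_0=\sqrt{(1-U)_+}$,
\begin{equation}\label{3.5}
\begin{split}
\Phi_k(U)&=\frac{(-1)^{k+1}}{\pi^2k^2}\int\limits_0^1
\sin(\pi k\ell)\sin(\pi kc)\,d\sigma\\
&=\frac{-2}{\pi^2k^2U}\int\limits_{c_0}^1
c\sin(\pi kc)\sin\big(\pi k\sqrt{c^2+U}\big)\,dc.
\end{split}
\end{equation}

We begin with $k=0$. Here
$|\Phi_0|+U|\Phi_0'|\ll\min\{U^2,\sqrt U\}$ and
$\Phi_0(U)=\frac23\sqrt U+O(1)$. For $V\geq1$, M\"obius inversion
gives
\begin{equation*}
\sum_\xi\chi(\xi/V)\Phi_0\big(U(\xi)\big)
-\frac6{\pi^2}\int\limits_{\R^2}\chi(x/V)\Phi_0\big(U(x)\big)\,dx
\ll\sqrt{\frac\lambda V}\,\log2V.
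\end{equation*}
For $V<1$ the left side is $O(\sqrt{\lambda V})$. The same argument,
applied to $a$ on annuli, shows that the limit \eqref{1.2} exists,
uniformly over rotations. We divide by $\sqrt\lambda$ and apply
dominated convergence to the sum over $V$. The integrals with
$V>\lambda^{2/5}$ add up to $O(\lambda^{2/5})$. Passing to polar
coordinates, we see that the terms with $k=0$ contribute
$2\gamma\Omega\lambda^{2/3}+2Z(K)\sqrt\lambda+o(\sqrt\lambda)$ to
$\sum_\xi\area E_\xi$, where
\begin{equation}\label{3.6}
\gamma=\frac4{\pi^2}\int\limits_0^\infty\Phi_0(U)\,U^{-5/3}\,dU .
\end{equation}

For $k\neq0$ we use the estimates
\begin{equation}\label{3.7}
\begin{gathered}
\Phi_k\ll k^{-2},\qquad
|\Phi_k|+U|\Phi_k'|\ll|k|^{-1}\min\{U,U^{-1/2}\},\\
k^2|\Phi_k'|+|\Phi_k''|\ll(U+U^{-1})^{O(1)}.
\end{gathered}
\end{equation}
They follow by differentiating \eqref{3.5}. The last integrand there
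vanishes at $c=c_0$, and for small $U$ one has $1-c_0\ll U$. The
bound for $k^2\Phi_k'$ requires one partial integration, in which
the phases $c\pm\sqrt{c^2+U}$ have derivatives $\gg\min\{1,U\}$.

The number $\tau_\xi$ modulo $1$ is invariant under quarter turns of
$\xi$. After a smooth angular partition of unity, we may thus assume
that $\chi$ is supported where $|p|\leq2q$. With
$p\bar p\equiv1\pmod q$ we have
\begin{equation*}
\tau_\xi\equiv-\frac{\bar p}{q}+\frac{p}{q|\xi|^2}\pmod1 .
\end{equation*}
Since $\Phi_k\ll k^{-2}$, dropping the last fraction costs
$O(\log\lambda)$ in each block. Put $g_k(x)=\chi(x/V)\Phi_k(U(x))$.
Poisson summation in $p$ turns the contribution of the block into
\begin{equation}\label{3.8}
\sum_{k\neq0}\sum_{m\in\Z}\sum_{q\asymp V}S(m,-k;q)\,I_{k,m}(q),
\qquad I_{k,m}(q)=\int\limits_\R g_k(qy,q)e(-my)\,dy,
\end{equation}
where $S$ is the Kloosterman sum. As $|S(0,-k;q)|\leq(k,q)$, the
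terms with $m=0$ give $O(V)$. For $m\neq0$ and $H=u+u^{-1}$, the
estimates \eqref{3.7} imply $V|I_{k,m}'|\ll1$ and
\begin{equation}\label{3.9}
\begin{split}
I_{k,m}&\ll|km|^{-1}\min\{u,u^{-1/2}\},\\
I_{k,m}&\ll H^{O(1)}\min\{k^{-2}|m|^{-1},m^{-2}\}
\leq H^{O(1)}|km|^{-4/3}.
\end{split}
\end{equation}

Weil's bound gives
$\sum_{q\asymp V}|S(m,-k;q)|\ll(\lambda/u)^{1/2}(|k|\lambda)^\eps$.
We use the first line of \eqref{3.9} when $|km|$ is below a large
fixed power of $\lambda$, and the second line otherwise. This shows
that the terms of \eqref{3.8} with $m\neq0$ give
\begin{equation}\label{3.10}
O\big(\lambda^{1/2+\eps}H^{-1/2}\big).
\end{equation}

When $H$ is small we need cancellation in $q$. We use Kuznetsov's
estimate in the weak uniform form
\begin{equation*}
\sum_{q\leq X}\frac{S(m,n;q)}q\ll|mn|\,X^{1/6+\eps},\qquad mn\neq0
\end{equation*}
(see \cite{ST} for $mn>0$ and \cite{Kir} for $mn<0$). We apply it
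with partial summation when $|km|\leq\lambda^{1/50}$. For the other
terms we combine Weil's bound with the second line of \eqref{3.9}.
The result is
\begin{equation}\label{3.11}
O\Big(H^{O(1)}\lambda^\eps\big(\lambda^{7/18+1/25}
+\lambda^{1/2-1/150}\big)\Big).
\end{equation}
The smaller of \eqref{3.10} and \eqref{3.11} is
$O(\lambda^{1/2-\delta_0})$ for an absolute $\delta_0>0$, and there
are $O(\log\lambda)$ nonempty blocks. Hence
\begin{equation*}
\int_{\T^2}A_\lambda=\gamma\Omega\lambda^{2/3}
+Z(K)\sqrt\lambda+o(\sqrt\lambda),
\end{equation*}
which together with \eqref{3.4} proves \eqref{1.3}.

\section{Proof of Theorem \ref{T2}.}

The function $\psi$ is bounded. It has a jump at each integer and is
continuous elsewhere. From \eqref{3.3} and a partial integration we
get, for $m\geq1$,
\begin{equation}\label{4.1}
\Real\widehat\psi(m)=\frac1{8\pi m}
\Bigg(\int\limits_0^1+\,2\int\limits_1^\infty\Bigg)
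\frac{\sin2\pi ms}{\sqrt s}\,ds>0.
\end{equation}

(i) By Theorem \ref{T1}, $\lambda^{-1}\Var A_\lambda$ differs by
$o(1)$ from the sum of $\Var Z(K_\omega)$ and the average over
rotations of
\begin{equation}\label{4.2}
\|F_\lambda\|_2^2=\|\psi\|_2^2\sum_\xi a(\xi)^2
+\sum_\xi a(\xi)a(-\xi)\,
(\psi*\psi)\big(\lambda h(\xi)+\lambda h(-\xi)\big).
\end{equation}
This is bounded above. It is bounded below by the contribution of
$\xi=\pm(1,0)$, which has the form
$\|a\psi(\cdot)+a'\psi(y-\cdot)\|_2^2$ with $a,a'\asymp1$. If that
norm vanished, the position of the jumps would force $y\in\Z$. Then
$a=a'$ and $\psi$ would be odd, contrary to \eqref{4.1}. By
compactness, \eqref{4.2} is $\gg1$.

The function $\psi*\psi$ has an absolutely convergent Fourier series
without constant term. Under the hypothesis on the width, the
Riemann--Lebesgue lemma shows that the rotation average of the last
sum in \eqref{4.2} tends to zero. Since $\rho$ has mean
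${\rm length}(\partial K)/(2\pi)$, we obtain \eqref{1.4}. For the
unit disc, \eqref{4.2} is an almost periodic function of $\lambda$
in which $e(2\lambda)$ has coefficient $32\widehat\psi(1)^2\neq0$.
So it has no limit.

(ii) Let $h_\omega$ be the support function of $K_\omega$. For a
finitely supported family of integers $c=(c_\xi)$, consider the
analytic function
\begin{equation*}
D_c(\omega)=\sum_\xi c_\xi h_\omega(\xi).
\end{equation*}
Fix $t$, and fix $\omega$ outside the countable set of zeros of
those $D_c$ that do not vanish identically. Then $D_c(\omega)=0$
implies $D_c\equiv0$, and hence $\sum c_\xi|\xi|=0$ by integration
over all rotations.

Truncate \eqref{1.1} to $|\xi|\leq R$. By the Kronecker--Weyl
theorem, the curve $\lambda\mapsto(\lambda h_\omega(\xi))_\xi$ is
equidistributed in a torus which contains the closure of the curve
$\lambda\mapsto(\lambda|\xi|)_\xi$. As in \cite{HB} and \cite{BCDL},
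we group the vectors $\xi$ by the squarefree part $m$ of $|\xi|^2$.
The numbers $\sqrt m$ are linearly independent over the rationals,
so the latter closure is a product of tori indexed by $m$. Thus,
when $\lambda$ is averaged over $[0,\Lambda]$ and
$\Lambda\rightarrow\infty$, the limit law of the truncated series is
a mixture of laws of sums of independent centered variables. The
$m$th variable is bounded by
\begin{equation*}
\|\psi\|_\infty\sum_{j\geq1}\ \sum_{|\xi|^2=mj^2}a_\omega(\xi)
\ll m^{-2/3}.
\end{equation*}
We bound trivially the terms with $m$ up to a small multiple of
$x^3$, and apply Hoeffding's inequality to the others. For large
$x$, the probability that such a sum is at least $x$ in modulus is
then at most $2\exp(-c_1x^3)$, with $c_1>0$ independent of $R$, $t$
and $\omega$.

The truncation error is $O(R^{-1/2})$ in $L^2(\T^2)$, and
$Z(K_\omega)$ is bounded. Integrating over $t$ and $\omega$ and
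letting $R\rightarrow\infty$, we deduce from Theorem \ref{T1} and
part (i) that, for some $c_2>0$ and all large $x$,
\begin{equation*}
\limsup_{\Lambda\rightarrow\infty}\frac1\Lambda\int\limits_0^\Lambda
{\mathbb P}\Big(|A_\lambda-{\mathbb E}A_\lambda|>
x\sqrt{\Var A_\lambda}\Big)\,d\lambda\leq2\exp(-c_2x^3).
\end{equation*}
Convergence to the normal law along a set of positive upper density
would make the left side $\gg\exp(-x^2)$, a contradiction.

Now let $\alpha_\xi$ be the argument of $\xi$. The Fourier
coefficients of $D_c$ are the numbers
$\widehat h(j)\sum_\xi c_\xi|\xi|e^{ij\alpha_\xi}$, $j\in\Z$. If
$c\neq0$, the last sum cannot vanish for all large $j$, because the
$e^{i\alpha_\xi}$ are distinct. Under the additional hypothesis on
$h$, every such $D_c$ is therefore nonconstant. Hence
$\int g(\omega)e(\lambda D_c(\omega))\,d\omega\rightarrow0$ for
every continuous $g$. By Weyl's criterion, $\omega$ and any finite
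number of the phases $s_\xi$ become independent and uniform. The
limit law follows from Theorem \ref{T1} by truncation.

(iii) Dirichlet's theorem provides $\lambda_j\rightarrow\infty$ such
that $\lambda_jh(\xi)\rightarrow0\pmod1$ for every $\xi$. Then
$F_{\lambda_j}\rightarrow F_0$ in $L^2(\T^2)$. By \eqref{4.1},
\begin{equation*}
\Real\widehat{F_0}(m\xi)=\big(a(\xi)+a(-\xi)\big)
\Real\widehat\psi(m)>0,\qquad m\geq1.
\end{equation*}
Let $\mathcal K_R$ be the Fej\'er kernel of order $R$ on $\T^2$, so
that $\|\mathcal K_R\|_1=1$ and $\|\mathcal K_R\|_\infty=R^2$.
H\"older's inequality gives
\begin{equation*}
R^{1/2}\ll\sum_{|\xi|\leq R/2}a(\xi)\ll
\int_{\T^2}F_0\,\mathcal K_R\leq R^{2/p}\|F_0\|_p.
\end{equation*}
Thus $\|F_0\|_p=\infty$ for $p>4$, and the claim follows from
\eqref{3.4}.

\section{Proof of Theorem \ref{T3}.}

By orthogonality and \eqref{2.6}, the variance of
$\sum_\xi\overline Y{}'_\xi$ is $O(Q^2)$. The upper bound now
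follows from \eqref{2.1} and Lemma \ref{L3}. For the lower bound we
shall find $\gg Q^2$ frequencies $\eta\neq0$ with
$|\widehat{f_\lambda}(\eta)|\gg1$.

Let $n=(\cos\alpha,\sin\alpha)$, let $x(\alpha)\in\partial C$ have
outer normal $n$, and put $L=(2\lambda\rho(n)/3)^{1/3}\asymp Q$. The
linear map
\begin{equation*}
M_\alpha z=\big(L^{-1}z\cdot n^\perp,\,-3L\,z\cdot n\big)
\end{equation*}
multiplies areas by $3$. On bounded sets, $M_\alpha(C-x(\alpha))$
converges to the region $\{(X,Y):Y\geq X^2\}$, uniformly in
$\alpha$.

Fix a small $\eps>0$. There are $\gg Q^2$ primitive vectors $b$ with
$\eps Q/2\leq|b|\leq\eps Q$. For each of them, compute $L$ at
$n^\perp=b/|b|$, and choose $b_1\in\Z^2$ with $\det(b_1,b)=\pm1$ and
$L\leq b_1\cdot b/|b|\leq L+|b|$. Let $b_2=b-b_1$. Let $I_b$ be the
interval of length $\eps Q^{-2}$ centered at the angle for which
$n^\perp$ has the direction of $b_1-b_2$. For the right sign of the
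determinant we have
\begin{equation}\label{5.1}
M_\alpha b_1=\big(1,\tfrac32\big)+O(\eps),\qquad
M_\alpha b_2=\big(-1,\tfrac32\big)+O(\eps),\qquad\alpha\in I_b,
\end{equation}
with constants independent of $\eps$. For $\alpha\in I_b$, the
direction of $n^\perp$ is within $O(Q^{-2})$ of that of $b$. The
directions of distinct $b$ are at least $Q^{-2}$ apart. So the
intervals $I_b$ have bounded overlap.

Let $\alpha\in I_b$ and $x=x(\alpha)$. If $\eps$ is small enough,
\eqref{5.1} shows that $x+b_1$ and $x+b_2$ lie in $C$, while
$x+2b_1$ and $x+2b_2$ do not. The lines $x-b_2+\R b_1$ and
$x-b_1+\R b_2$ miss $C$, because they correspond to lines close to
$Y=\pm\frac32X-3$. By Lemma \ref{L1}, the points $x+b_2$, $x$,
$x+b_1$ are consecutive vertices of $P_x$. They span a unimodular
triangle, so deleting $x$ removes exactly one vertex. For all but
finitely many $\alpha$, $x$ is the only point of $x+\Z^2$ on
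$\partial C$. For such $\alpha\in I_b$,
\begin{equation}\label{5.2}
\mbox{$f_\lambda(t)$ increases by $1$ when $t$ enters $C$ through
$x(\alpha)$.}
\end{equation}

Next, we bound the number of active $\xi$ that are near some
direction in $I_b$. By \eqref{5.1}, the nonzero vectors of
$M_\alpha\Z^2$ have length $\gg1$. If such a $\xi$ has
$|\xi|\geq Q$, then Lemma \ref{L2}(ii) gives
$|M_\alpha w|\ll Q/|\xi|$. If $|\xi|<Q$, then
$|M_\alpha v|\ll\sqrt{|\xi|/Q}$. In both cases $|\xi|\asymp Q$ and
$|M_\alpha v|\ll1$. Hence there are $O(1)$ such $\xi$, and the
boundaries of their sets $E'_\xi$ have $O(1)$ arcs altogether. We
choose an interval $I'_b\subset I_b$ of length $\gg Q^{-2}$ that
contains, modulo $\pi$, no normal angle at an endpoint of these
arcs.

The middle third of $I'_b$ contains the argument of a vector
$\eta_b\in\Z^2$ with $|\eta_b|\asymp Q$. Indeed, let $\alpha$ be the
midpoint of $I'_b$. By \eqref{5.1} we can take
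$M_\alpha\eta_b^\perp$ within $O(1)$ of $(X_0,0)$, where $X_0$ is a
large constant.

To control the far vectors, consider
\begin{equation*}
G(\alpha)=\sum_{\xi\ {\rm active}}
\frac{\theta_\xi}{\big(\theta_\xi+|\sin(\alpha-\alpha_\xi)|\big)^2}.
\end{equation*}
By \eqref{2.4}, the vectors far from $\eta$ contribute
$O(|\eta|^{-2}G(\arg\eta))$ to $\widehat{f_\lambda}(\eta)$. Each
term of $G$ has integral $O(1)$, so $\int_0^{2\pi}G\ll Q^2$. Since
$\theta_\xi\geq Q^{-2}$, the function $G$ varies by a bounded factor
on each $I_b$. Therefore $G\ll Q^2$ on $I_b$ for at least half of
the vectors $b$.

For such a $b$ let $\eta=m\eta_b$, $m\geq1$. The far vectors
contribute $O(m^{-2})$ to $\widehat{f_\lambda}(\eta)$. For the near
ones we apply the divergence theorem to the field
$e(-\eta\cdot x)\eta$, and then \eqref{2.7} to each arc, with
$\delta\gg Q^{-2}$. Integer translations of the arcs do not affect
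the integrand. Consequently $\widehat{f_\lambda}(\eta)$ equals the
main term of \eqref{2.7} up to $O(m^{-2})$, where $J_\pm$ are now
the signed numbers of arcs along which $\pm\eta_b$ is a normal.
These integers do not depend on $m$, and \eqref{5.2} says that
$J_+=1$.

Put $y=\lambda h(\eta_b)+\lambda h(-\eta_b)$. Removing the phase of
the term with $J_-$ and taking imaginary parts, we get
\begin{equation*}
|\widehat{f_\lambda}(m\eta_b)|\geq c_3\,m^{-3/2}|\cos2\pi my|
-O(m^{-2})
\end{equation*}
with a constant $c_3>0$. For every real $z$ one has
$\max\{|\cos z|,|\cos2z|\}\geq\frac12$. So, if $m_0$ is a
sufficiently large fixed integer, then
$|\widehat{f_\lambda}(m\eta_b)|\gg1$ for $m=m_0$ or $m=2m_0$. Each
frequency arises from $O(1)$ vectors $b$, and Parseval's identity
gives $\Var f_\lambda\gg Q^2=\lambda^{2/3}$.

\bigskip

\end{document}
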